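\documentclass[amssymb,twocolumn,prd]{revtex4-1}

\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Secondary Terms in the Froissart Bound and the Two-Pion Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how elastic unitarity in the crossed channel restricts the $l$-plane singularities that control the Froissart bound. We consider pion-pion scattering with a finite D-wave scattering length and an absorptive part that is polynomially bounded near the two-pion threshold. We prove that the energy-averaged total cross-section is at most $(\pi/m_\pi^2)[\log s-c(\log\log s)^2]^2$ with $c>0$. The secondary terms known previously are fixed multiples of $\log\log s$. The same improvement holds for the inelastic cross-section and for the real part of the forward amplitude. If the leading singularity at threshold is a pole, or an algebraic or logarithmic branch point, it lies strictly to the left of $l=2$ and the coefficient $\pi/m_\pi^2$ itself is lowered.
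\end{abstract}

\maketitle

Measurements at the LHC \cite{totem} show that the proton-proton total cross-section is still rising at $\sqrt s=13$ TeV, at a rate compatible with $\log^2 s$. This is the fastest growth allowed by the Froissart bound \cite{froissart,martin66}, whose coefficient $\pi/m_\pi^2$ was fixed by \L ukaszuk and Martin \cite{lm}.

The secondary terms of the bound are less well understood. Joshi \cite{joshi} assumed a saturating absorptive part and found, from the resulting triple pole in the $l$-plane, a term in $\log s$ and a constant. The bounds that have been derived have the form
\be
\label{old}
\bar\sigma_{\rm TOT}\le\frac{\pi}{m_\pi^2}\big[\log s-\kappa\log\log s+O(1)\big]^2 ,
\ee
where the bar denotes an energy average. Martin and Roy \cite{mr} obtained $\kappa=-1/2$ in general, and $\kappa=1/2$ when the D-wave scattering length is finite. The recent bootstrap analysis of Correia, Georgoudis and Guerrieri \cite{cgg} finds the same two values. The largest value known to us is Yndur\'ain's $\kappa=7/2$ \cite{y72,y04}. It comes from elastic unitarity of the $t$-channel D wave, which makes two $t$-derivatives of the dispersion integral finite at threshold. That method stops there, because the third derivative diverges \cite{y04}. Whether elastic unitarity can improve the bound further has been asked repeatedly \cite{richard,kupsch,martin08}.

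In this paper we will show that it can. We use three ingredients, which are stated precisely below:

\begin{itemize}
\item[(i)] unitarity and analyticity in the $s$-channel,
\item[(ii)] the Froissart-Gribov representation in a neighbourhood of $t=4m_\pi^2$, and
\item[(iii)] elastic unitarity in the $t$-channel, with a finite D-wave scattering length.
\end{itemize}

From these we will prove that, for some $c>0$ and all large $s$,
\be
\label{main}
\bar\sigma_{\rm TOT}\le\frac{\pi}{m_\pi^2}\big[\log s-c\,(\log\log s)^2\big]^2 .
\ee
This is stronger than eq.~(\ref{old}) for every value of $\kappa$. No form is assumed for the Pomeron or for the high-energy behaviour. We will first remove the two-pion cut from the partial wave at complex $l$. Positivity will then give an inequality which bounds the absorptive part at high energy by its own values at lower energies. Solving this inequality gives eq.~(\ref{main}).

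We work with pion-pion scattering in the isospin limit and put $m_\pi=1$. The letter $C$ denotes positive constants that depend only on the amplitude and may change from line to line. With $\rho(s)=\sqrt{(s-4)/s}$, the amplitude of $s$-channel isospin $I$ is
\be
\label{pw}
F^I=\frac1{\rho(s)}\sum_{j}(2j+1)\,w^I_j(s)\,P_j\Big(1+\frac{2t}{s-4}\Big),
\ee
where $j+I$ is even. Its absorptive part $A^I$ is obtained by replacing $w_j^I$ with $\im w_j^I$. Vacuum exchange has the absorptive part
\be
A(s,t)=\tfrac13A^0+A^1+\tfrac53A^2 .
\ee
The $t$-channel partial waves of isospin zero are given by the Froissart-Gribov representation
\be
\label{fg}
f_l(t)=\frac{4}{\pi(t-4)}\int_4^\infty ds\,A(s,t)\,Q_l\Big(1+\frac{2s}{t-4}\Big).
\ee

The precise content of (i) is that $|w_j^I|^2\le\im w_j^I$, that the expansion of $A^I$ converges for $|t|<4$, and that eq.~(\ref{fg}) holds for $l=2$ and $0<t<4$. These are consequences of local field theory \cite{martin66,jm}.

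For (ii) let $D$ be a disc $|t-4|<r\le1$, cut along $t\ge4$. We assume that $A(s,t)$ is analytic in $D$, with continuous values on the two edges of the cut. We also assume that for some even $N\ge4$
\be
\label{poly}
\int_4^\infty\frac{ds}{s^{N+1}}\,\sup_{t\in D}|A(s,t)|<\infty ,
\ee
and that eq.~(\ref{fg}) holds in $D$ for even $l\ge N$. The radius $r$ may be arbitrarily small and $N$ arbitrarily large. This is the usual starting point of Regge theory. It has not been derived from the axioms, and it is what we need beyond the input of Refs.~\cite{y72,y04}. A similar assumption is made in Ref.~\cite{mr17}.

For (iii) we assume that $f_2(t)/(t-4)^2$ is analytic and bounded in $D$, with continuous values on the edges. For $l=2$ and for even $l\ge N$ we assume elastic unitarity,
\be
\label{el}
f_l^+-f_l^-=2i\rho(t)f_l^+f_l^-,\qquad 4<t<4+r,
\ee
where $\pm$ denotes the value at $t\pm i0$.

Inserting in eq.~(\ref{fg}) the formula $Q_l(z)=2^{-l-1}\int_{-1}^1(1-y^2)^l(z-y)^{-l-1}dy$, we can write
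\be
f_l(t)=\beta(l)\,(t-4)^l\,a(l,t),
\ee
where $\beta(l)=2\Gamma(l+1)^2/[\pi\Gamma(2l+2)]$ and
\begin{subequations}
\label{adef}
\be
a(l,t)=\int_4^\infty ds\,A(s,t)\,k(l,s,t),
\ee
\be
k(l,s,t)=\frac{2}{\pi\beta(l)}\int_0^1\frac{[\xi(1-\xi)]^l\,d\xi}{[s+(t-4)\xi]^{l+1}} .
\ee
\end{subequations}
At threshold $k=s^{-l-1}$, so $a(l,t)$ reduces there to the Mellin transform
\be
\Phi(l,t)=\int_4^\infty\frac{ds}{s^{l+1}}\,A(s,t).
\ee

Each Legendre polynomial in eq.~(\ref{pw}) has non-negative coefficients in $t$. Hence $A(s,t)$ has non-negative Taylor coefficients about every point of $0\le t<4$, and $|A(s,t)|\le A(s,4)$ for $|t|<4$, where $A(s,4)$ is the monotone limit. Since $k(2,s,t)\ge s^{-3}$ below threshold, (iii) gives $\Phi(2,4)<\infty$. The quantity we have to estimate is the tail of this integral,
\be
W(Y)=\int_{\log s>Y}\frac{ds}{s^3}\,A(s,4).
\ee

We begin with two consequences of (i), obtained by the standard methods of Refs.~\cite{martin66,mr,martin09}. For each isospin define
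\be
\begin{split}
\sigma_{\rm TOT}&=\frac{32\pi}{s-4}\sum_j(2j+1)\,\im w_j,\\
\sigma_{\rm INEL}&=\frac{32\pi}{s-4}\sum_j(2j+1)\big(\im w_j-|w_j|^2\big),\\
\sigma_{\rm RE}&=\frac{32\pi}{s-4}\Big|\sum_j(2j+1)\,\re w_j\Big| .
\end{split}
\ee
The last is $\sigma_{\rm TOT}|\re F/\im F|$ at $t=0$. The factor multiplying $2j+1$ is bounded in modulus by $|w_j|$, and also by $\gamma=1,\ 1/4,\ 1/2$ respectively. For $s\ge8$ put
\be
\sinh\frac\chi2=\frac{2}{\sqrt{s-4}},\qquad \lambda=\log\Big(e+\frac{A(s,4)}s\Big),
\ee
and split the sums at $L=\lambda/\chi$. Laplace's integral gives
\be
P_j(\cosh\chi)\ge\int_0^\pi\frac{d\phi}\pi\,e^{j\chi\cos\phi}\ge\frac{e^{j\chi}}{C\sqrt{1+j\chi}} .
\ee
Therefore $\sum_{j\ge L}(2j+1)/P_j(\cosh\chi)\le Cs\lambda^{3/2}e^{-\lambda}$. We also have
\be
\sum_j(2j+1)|w_j|^2P_j(\cosh\chi)\le3A(s,4)\le3se^\lambda .
\ee
By the Schwarz inequality, $\sum_{j\ge L}(2j+1)|w_j|\le Cs\lambda$. For $j<L$ of fixed parity we use $\sum(2j+1)\le(L+2)^2/2$, together with $16/[(s-4)\chi^2]\le1+C/s$. Each of the three quantities then obeys
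\be
\label{point}
\sigma(s)\le\gamma\pi\,(1+C/s)\,(\lambda+C)^2 .
\ee

The second consequence is that the $l$-plane singularities recede from $l=2$ at least linearly as $t$ moves below threshold. Since $\lambda\le2\log s+\log(1+A(s,4)/s^3)$ and $\log^2(1+z)\le z$, eq.~(\ref{point}) gives
\be
A(s,0)\le Cs\big[\log^2s+A(s,4)/s^3\big].
\ee
Thus $s^{-5/2}A(s,0)$ is integrable. Now let $\cosh\psi=1+2t/(s-4)$. Each $P_j(\cosh\psi)$ is a positive combination of exponentials of $\psi$, so $\log A$ is an increasing convex function of $\psi\in[0,\chi]$. For $s\ge8$ and $0<t\le4$ we have $d\psi/dt\ge1/(2\sqrt s)$ and $\chi\le6/\sqrt s$. At $t=4-x$ it follows that $\psi\le(1-x/12)\chi$, and so
\be
\begin{split}
s^{x/24}A(s,4-x)&\le\big[\sqrt s\,A(s,0)\big]^{x/12}A(s,4)^{1-x/12}\\
&\le\sqrt s\,A(s,0)+A(s,4).
\end{split}
\ee
Integrating with $s^{-3}$ we obtain
\be
\label{recede}
\Phi(2-x/24,\,4-x)\le C,\qquad 0\le x\le1 .
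\ee

We now turn to the $t$-channel. The first step is Gribov's continuation of unitarity to complex $l$ \cite{gribov}. For fixed $4<t<4+r$, eqs.~(\ref{poly}) and (\ref{adef}) show that $f_l^\pm$ are analytic and bounded for $\re l>N$, and continuous up to $\re l=N$. The difference of the two sides of eq.~(\ref{el}) has the same properties and vanishes at the even integers. By Carlson's theorem \cite{titchmarsh} it vanishes identically, so eq.~(\ref{el}) holds for all $\re l\ge N$.

To remove the two-pion cut we use a function of Chew-Mandelstam type \cite{cm},
\be
\label{G}
G(l,t)=\beta(l)\,\frac{t-4}{\pi}\int_4^{4+r}dt'\,\frac{\rho(t')(t'-4)^{l-1}}{t'-t},
\ee
and define
\be
\label{K}
K(l,t)=\frac{a(l,t)}{1+G(l,t)\,a(l,t)} .
\ee
This is an on-shell analogue of the two-particle irreducible kernel at complex $l$ \cite{bros}. Equation (\ref{el}) reads $a^+-a^-=(G^+-G^-)a^+a^-$. Wherever it holds and the denominators do not vanish, it gives $K^+=K^-$.

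Let $\Omega$ be the rectangle $2\le\re l\le N$, $|\im l|\le1$. For $l\in\Omega$ the density in eq.~(\ref{G}) is uniformly Lipschitz and vanishes at $t'=4$. Hence $|G|\le C|t-4|$ for $|t-4|\le r/2$, with continuous values on the cut. For $0<d\le r/6$ consider the three sets
\be
\begin{split}
S_1:&\quad l\in\Omega,\quad |t-4+d|<d,\\
S_2:&\quad l\in\Omega,\ \ \re l=N,\quad |t-4|<3d,\\
S_3:&\quad l=2,\quad |t-4|<3d .
\end{split}
\ee
On each of them $a$ is bounded independently of $d$. On $S_1$ this follows from $\Phi(2,4)<\infty$, on $S_2$ from (ii), and on $S_3$ from (iii). We fix $d$ so small that $|Ga|\le1/2$ on all three, and then $|K|\le C$ there. On $S_2$ and $S_3$ the function $K$ is continuous across the cut and bounded near $t=4$. It is therefore analytic in the whole disc $|t-4|<3d$.

Next we carry the analyticity at $\re l=N$ down towards $l=2$, by the two-constants argument familiar from the theory of separately analytic functions. Expand
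\be
\label{zeta}
K(l,4-d+d\zeta)=\sum_nK_n(l)\,\zeta^n .
\ee
The $K_n$ are continuous on $\Omega$ and analytic inside it. Cauchy's inequality gives $|K_n|\le C$ on $\Omega$ from $S_1$, and $|K_n|\le C2^{-n}$ on the side $\re l=N$ from $S_2$. The harmonic function
\be
h(l)=\frac{\sinh[\frac\pi2(\re l-2)]\,\cos(\frac\pi2\im l)}{\sinh[\frac\pi2(N-2)]}
\ee
is at most 1 on that side and vanishes on the other three. The maximum principle applied to $\log|K_n|+nh\log2$ gives $|K_n(l)|\le C2^{-nh(l)}$ throughout $\Omega$.

Let $\nu\ge2$. In the disc $|l-2-1/\nu|<1/(2\nu)$ we have $h\ge h_0/\nu$, where $h_0>0$ depends only on $N$. The series (\ref{zeta}) then converges for $|\zeta|\le2^{h_0/(2\nu)}$, and its sum is at most $C\nu$ in modulus. Thus there is a fixed $\eta$, with $0<\eta<d$, such that $K$ is analytic and
\be
\label{wedge}
|K|\le C\nu\quad{\rm for}\quad\Big|l-2-\frac1\nu\Big|<\frac1{2\nu},\ \ |t-4|<\frac{3\eta}\nu .
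\ee

We can now combine the two channels. Take $\nu$ large and change variables to
\be
l=2+\frac{1-u}{\nu},\qquad t=4-\frac{\eta(1-v)}{\nu}.
\ee
For a series $X=\sum X_{pq}u^pv^q$ and real $M\ge0$ we write
\be
\|X\|_M=\sum_{p\ge M}\sum_{q\ge0}|X_{pq}|,\qquad\|X\|=\|X\|_0 .
\ee
If $n$ indices add up to at least $M$, one of them is at least $M/n$. Hence
\be
\label{prod}
\|X_1\cdots X_n\|_M\le\sum_i\|X_i\|_{M/n}\prod_{i'\ne i}\|X_{i'}\| .
\ee

The absorptive part is $\sum_qA_q(s)v^q$, with $A_q\ge0$ and $\sum_qA_q(s)=A(s,4)$. With $z=(\log s)/\nu$ we therefore have
\be
\Phi_{pq}=\int_4^\infty\frac{ds}{s^3}\,A_q(s)\,e^{-z}\frac{z^p}{p!}\ge0 .
\ee
Loosely speaking, $p$ measures $\log s$ and $q$ measures the impact parameter, both on the scale $\nu$. The sum $g_M=e^{-z}\sum_{p\ge M}z^p/p!$ satisfies $g_M\le2^{-M}e^z$ and $1-g_M\le2^Me^{-z/2}$. Using the first for $z\le M/2$ and the second for $z\ge4M$ we get
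\begin{subequations}
\be
\label{up}
\|\Phi\|_M\le W(M\nu/2)+Ce^{-M/6},
\ee
\be
\label{low}
\|\Phi\|_M\ge\tfrac12W(4M\nu)\qquad(M\ge1).
\ee
\end{subequations}

We split $\Phi$ into three parts,
\be
\label{split}
\Phi=K+R-E,\qquad R=a-K,\quad E=a-\Phi ,
\ee
and estimate $E$ and $R$ first. For $|u|,|v|\le2$ the difference $k-s^{-l-1}$ is analytic and bounded by $Cs^{-\re l-2}\le Cs^{-3}$. Its coefficients are at most $Cs^{-3}2^{-p-q}$, so that
\be
\label{E}
\|E\|_M\le C\,2^{-M},\qquad\|a\|\le C .
\ee
In eq.~(\ref{G}) the factor $t-4$ has norm $2\eta/\nu$, and $1/(t'-t)$ has norm $1/(t'-4)$. Neither depends on $u$. The factor $\beta(l)(t'-4)^{l-1}$ is analytic and bounded by $C(t'-4)^{1/2}$ for $|u|\le2$. Hence
\be
\label{Gn}
\|G\|_M\le C\,2^{-M}/\nu .
\ee
For large $\nu$ the series $R=\sum_{n\ge1}(-1)^{n-1}G^na^{n+1}$ therefore converges in norm, and $\|K\|$ is finite. The $n$th term has $2n+1\le3n$ factors. Equations (\ref{prod}), (\ref{up}), (\ref{E}) and (\ref{Gn}) give
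\be
\label{R}
\|R\|_\nu\le\sum_{n\ge1}\Big(\frac C\nu\Big)^n\Big[W\Big(\frac{\nu^2}{6n}\Big)+e^{-\nu/(18n)}\Big].
\ee

The remaining part $K$ is where unitarity of the D wave enters. The sum $\sum_{p\ge0}K_{pq}$ is the coefficient of $v^q$ at $u=1$, that is, at the physical point $l=2$. Analyticity on $S_3$ bounds its modulus by $C2^{-q}$. On the other hand, eq.~(\ref{wedge}) covers $|u|<1/2$, $|v|<2$ and gives $|K_{pq}|\le C\nu2^{p-q}$. Subtracting the terms with $p<\nu$ from the full sum over $p$, we find
\be
\Big|\sum_{p\ge\nu}\sum_{q\ge2\nu}K_{pq}\Big|\le C4^{-\nu}+C\nu2^{-\nu}.
\ee
The signs of the $K_{pq}$ are unknown, so this estimate alone would allow cancellations. The $\Phi_{pq}$, however, are non-negative, and eq.~(\ref{split}) gives
\be
\label{far}
\sum_{p\ge\nu}\sum_{q\ge2\nu}\Phi_{pq}\le C\nu2^{-\nu}+\|R\|_\nu .
\ee

The terms with $q<2\nu$ are controlled by the $s$-channel. Put $\delta=\eta/48$. The point $u=1+\delta$, $v=1/2$ is the point of eq.~(\ref{recede}) with $x=\eta/(2\nu)$. Thus $\sum\Phi_{pq}(1+\delta)^p2^{-q}\le C$. Defining $\Lambda>1$ by $(1+\delta)^\Lambda=8$, we obtain
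\be
\label{near}
\sum_{p\ge\Lambda\nu}\sum_{q<2\nu}\Phi_{pq}\le C\,8^{-\nu}4^\nu=C2^{-\nu}.
\ee
Adding eqs.~(\ref{far}) and (\ref{near}) and using eq.~(\ref{low}),
\be
W(4\Lambda\nu^2)\le2\|\Phi\|_{\Lambda\nu}\le C\nu2^{-\nu}+2\|R\|_\nu .
\ee
We now insert eq.~(\ref{R}). Its exponential terms sum to at most $Ce^{-\sqrt\nu/3}$, because $(C/\nu)^n\le e^{-2n}$ for large $\nu$ and $n+\nu/(18n)\ge\sqrt\nu/3$. With $Y=4\Lambda\nu^2$ and $\theta=1/(24\Lambda)$ we have, for all large $Y$,
\be
\label{boot}
W(Y)\le\sum_{n\ge1}\Big(\frac{C}{\sqrt Y}\Big)^nW\Big(\frac{\theta Y}n\Big)+Ce^{-Y^{1/4}/C}.
\ee

This is the inequality announced above. Each reduction of $\log s$ by a fixed factor gains a power of $\log s$, and the step can be repeated about $\log\log s$ times. To make this precise, let $b=\log(1/\theta)>1$ and $c_0=1/(8b)$. Put $\omega(Y)=\exp(c_0\log^2Y)$ for $Y\ge1$ and $\omega=1$ for $Y\le1$. Since $\log(n/\theta)\le nb$, for $Y\ge1$ we have
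\be
\frac{\omega(Y)}{\omega(\theta Y/n)}\le Y^{2c_0\log(n/\theta)}\le Y^{n/4}.
\ee
Let $B(Z)$ be the supremum of $\omega W$ on $[0,Z]$, which is finite. There is a $Y_1$ independent of $Z$ such that, for $Y_1\le Y\le Z$, eq.~(\ref{boot}) gives
\be
\begin{split}
\omega(Y)W(Y)&\le B(Z)\sum_{n\ge1}\big(CY^{-1/4}\big)^n+C\\
&\le\tfrac12B(Z)+C .
\end{split}
\ee
Hence $B(Z)\le\max\{B(Y_1),2C\}$ for every $Z$. We have proved that
\be
\label{tail}
\int_s^\infty\frac{ds'}{s'^3}\,A(s',4)\le C\exp\big[-c_0(\log\log s)^2\big].
\ee

The cross-sections follow at once. We use the average of Ref.~\cite{mr},
\be
\bar\sigma(s)=s\int_s^\infty\frac{ds'}{s'^2}\,\sigma(s').
\ee
The same average of $A(s',4)/s'$ equals $sW(\log s)$. The function $[\log(e+z)+C]^2$ is concave for $z\ge0$, so eq.~(\ref{point}) and Jensen's inequality give
\be
\label{jensen}
\bar\sigma\le\gamma\pi\Big(1+\frac Cs\Big)\Big[\log\big(e+sW(\log s)\big)+C\Big]^2 .
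\ee
Inserting eq.~(\ref{tail}) and restoring the pion mass, we obtain for every $c<c_0$ and all large $s$
\be
\label{final}
\bar\sigma(s)\le\frac{\gamma\pi}{m_\pi^2}\Big[\log\frac s{m_\pi^2}-c\Big(\log\log\frac s{m_\pi^2}\Big)^2\Big]^2 ,
\ee
with $\gamma=1$ for $\sigma_{\rm TOT}$, $\gamma=1/4$ for $\sigma_{\rm INEL}$ and $\gamma=1/2$ for $\sigma_{\rm RE}$. The first case is eq.~(\ref{main}). The second sharpens the inelastic bounds of Refs.~\cite{martin09,mr15}. For any pair of pion charges, the forward amplitude and the cross-sections are convex combinations of those of definite isospin. Equation (\ref{final}) therefore holds in every charge state.

The average can be dropped at most energies. For $c<c'<c_0$, eq.~(\ref{tail}) shows that $s^{-3}A(s,4)\exp[c'(\log\log s)^2]$ is integrable, as one sees by summing over the ranges $2^n\le\log s<2^{n+1}$. Hence $A(s,4)\le s^2\exp[-c'(\log\log s)^2]$ outside a set on which $\int ds/s$ is finite. By eq.~(\ref{point}), the bound (\ref{final}) holds for $\sigma(s)$ itself at all large $s$ outside this set.

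We next consider what this implies for the Pomeron. Let $\alpha\le2$ be the abscissa of convergence of $a(l,4)=\Phi(l,4)$. By Landau's theorem on the Laplace transform of a non-negative function \cite{widder}, the point $l=\alpha$ is the leading singularity at threshold. Equation (\ref{tail}) gives
\be
\label{moments}
\int_4^\infty\frac{ds}{s^3}\,(\log s)^nA(s,4)<\infty\quad{\rm for\ all}\ n .
\ee
Thus every $l$-derivative of $a(l,4)$ stays bounded as $l$ decreases to 2, although the third $t$-derivative at $l=2$ diverges. Let us say that the singularity has finite order if some $l$-derivative is unbounded as $l$ decreases to $\alpha$. This includes poles of any multiplicity and all algebraic and logarithmic branch points, however weak. By eq.~(\ref{moments}), a leading singularity of finite order must have $\alpha<2$. For any $\alpha'$ between $\max(\alpha,1)$ and 2 we then have $W(\log s)\le Cs^{\alpha'-2}$, and eq.~(\ref{jensen}) gives
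\be
\label{strict}
\limsup_{s\to\infty}\frac{\bar\sigma_{\rm TOT}}{\log^2s}\le\frac{\pi}{m_\pi^2}\big[\max(\alpha-1,0)\big]^2<\frac{\pi}{m_\pi^2}.
\ee
The first inequality is the usual dependence of the bound on the power of $s$. The new statement is the second. Under (i)--(iii), the \L ukaszuk-Martin coefficient can be reached only if there is a singularity at $l=2$ at which all derivatives are finite.

We note that no odderon was needed. Reference \cite{joshi} argued that the secondary terms require one, in order to cancel a ghost in the second derivative of the signature factor. That factor is
\be
-\frac{1+e^{-i\pi l}}{\sin\pi l}=i-\cot\frac{\pi l}2 ,
\ee
which is analytic at $l=1$, so its derivatives contain no ghost. Nor is an odderon excluded. The case $\gamma=1/2$ of eq.~(\ref{final}) limits the real part of the amplitude, including a maximal odderon \cite{ln}, with the same secondary term.

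Two saturating forms have been proposed for the cross-section. Reference \cite{joshi} has
\be
\sigma_{\rm TOT}=X\log^2s+X_1\log s+X_0 ,
\ee
while Yndur\'ain \cite{y04}, who regarded the power $7/2$ as optimal for his method, has fitted data with
\be
\sigma_{\rm TOT}=X\log^2\frac{s}{s_1\log^{7/2}(s/s_2)}+X_0 .
\ee
For pions, eq.~(\ref{final}) requires $X<\pi/m_\pi^2$ in both forms. The same is true if $7/2$ is replaced by any other power, and for any form whose secondary terms are $o[\log s\,(\log\log s)^2]$. The fitted values of $X$ are far smaller than this, so there is no conflict with the fits.

Our bounds are asymptotic, and the constants $c$ and $\alpha$ depend on the amplitude. We have not obtained a smaller universal coefficient of $\log^2s$, and we have not shown that the term $(\log\log s)^2$ is the best possible. Proton-proton scattering, which involves spin and unitarity below the $p\bar p$ threshold, remains to be treated.

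\end{document}
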